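# Barsotti–Tate groups over an arbitrary prism

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prism $(A,I)$ we describe the groupoid $\mathrm{BT}_n^{G,\mu}(A/I)$ in terms of Breuil–Kisin $G$-bundles over $A$. There is no hypothesis of regularity, finiteness or nilpotence. The datum forgotten by the Breuil–Kisin functor turns out to be a solution of one Artin–Schreier equation in the cotangent complex of $A$. For the ring of sheared Witt vectors nothing is forgotten. This identifies the sheared prismatization of $\mathrm{BT}_n^{G,\mu}$ with a stack of shtukas over Drinfeld's ring stack ${}^s\mathscr R_n$.

## 1. Introduction

The prime $p$ is fixed, and $p=2$ is allowed.

### 1.1. Conventions

Rings and $\delta$-rings are animated $\mathbb Z_p$-algebras unless we call them classical. Tensor products, completions and quotients such as $A/I$ or $A/p^n$ are derived; quotients of $\pi_0(A)$ by ideals are ordinary ones. We write $L_A$ for the cotangent complex over $\mathbb Z_p$. "Groupoid" means $\infty$-groupoid, and $\Omega^\infty K$ is the groupoid underlying a complex or spectrum $K$.

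Let $G$ be a smooth affine group scheme over $\mathbb Z_p$, with Lie algebra $\mathfrak g$. Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\mathbb Q_p$. Let $\mu:\mathbb G_m\to G_{\mathcal O}$ be $1$-bounded, so that $\mathfrak g_{\mathcal O}=\bigoplus_{i\le1}\mathfrak g_i$. Let $P\subset G_{\mathcal O}$ be the subgroup attached to $\mu$ with Lie algebra $\mathfrak g_{\le0}$. Signs are normalized so that Hodge filtrations are reductions to $P$.

A *prism* is an animated prism $(A,I)$ over $\mathcal O$ in the sense of [BL, §2]. We often denote it by $A$, and put $\bar A:=A/I$. Prisms under $A$ are the same as $(p,I)$-complete $\delta$-$A$-algebras.

### 1.2. Subject of the paper

**1.2.1. The stacks $\mathrm{BT}_n^{G,\mu}$.** These smooth formal algebraic stacks were constructed by Gardner and Madapusi [GM], following a proposal of Drinfeld. An $S$-point is a $G$-torsor of type $\mu$ on $S^{\mathrm{Syn}}\otimes\mathbb Z/p^n$. For $G=GL_h$ and $\mu$ with weights $0,1$, such a point is an $n$-truncated Barsotti–Tate group over $S$ [GM, Theorem A]. The value $n=\infty$ stands for the projective limit.

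**1.2.2. The question.** The stack $S^{\mathrm{Syn}}$ is large, and one would like to replace it by a single ring with Frobenius. If $S=\bar A$, the natural candidate is $A$. There is a groupoid $\mathrm{BK}_n^{G,\mu}(A)$ of Breuil–Kisin $G$-bundles of type $\mu$ over $A/p^n$, and a functor
$$\beta_A:\mathrm{BT}_n^{G,\mu}(\bar A)\longrightarrow\mathrm{BK}_n^{G,\mu}(A),$$
see §2. A number of classification theorems assert that $\beta_A$ is an equivalence for particular prisms (see §1.6). In general it is not. We determine its fibers for all prisms.

### 1.3. The main theorem

**1.3.1. The prism $A^\natural$.** Let $\kappa$ be the colimit perfection of $\pi_0(A)/(p,I)$. There is a canonical map of prisms $\epsilon:(A,I)\to(W(\kappa),p)$. Put
$$M_A:=(L_A\otimes_AW(\kappa))^\wedge_p.$$
This complex has a $\varphi$-linear operator $\zeta=\text{``}d\varphi/p\text{''}$, see Appendix A. The trivial square-zero extension
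$$A^\natural:=W(\kappa)\oplus M_A$$
is a $\delta$-ring with Frobenius $(\varphi,p\zeta)$. The map $(\epsilon,d):A\to A^\natural$ respects $\delta$, so it makes $A^\natural$ a prism under $A$.

**1.3.2. The operator $\Psi$.** Let $y\in\mathrm{BK}_n^{G,\mu}(A)$. The adjoint bundle of $\epsilon^*y$ is a finite projective $W(\kappa)/p^n$-module $\mathfrak g_y$. It has a $\varphi$-linear operator $\Phi$, equal to "$p$ times Frobenius" (§2.1.3). We put $\Psi:=\Phi\otimes\zeta$.

**Theorem 1.3.3.** *Let $A$ be any prism and $1\le n\le\infty$.*

*(i) The following square is Cartesian:*
$$\begin{array}{ccc}
\mathrm{BT}_n^{G,\mu}(\bar A)&\longrightarrow&\mathrm{BT}_n^{G,\mu}(\overline{A^\natural})\\
\downarrow&&\downarrow\\
\mathrm{BK}_n^{G,\mu}(A)&\longrightarrow&\mathrm{BK}_n^{G,\mu}(A^\natural).
\end{array}$$

*(ii) For every $y\in\mathrm{BK}_n^{G,\mu}(A)$ there is a point $\theta$ of $\Omega^\infty(\mathfrak g_y\otimes_{W(\kappa)}M_A)$ such that the fiber of $\beta_A$ over $y$ is the groupoid of solutions of*
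$$\omega-\Psi(\omega)=\theta,\qquad \omega\in\Omega^\infty(\mathfrak g_y\otimes_{W(\kappa)}M_A).\tag{1.1}$$

**1.3.4. Connections.** Suppose that $L_A\otimes_A\kappa$ is concentrated in degree $0$. This holds, for instance, if $A$ is classical and $p$-torsion-free with $A/p$ regular. Then $M_A$ is a classical $p$-torsion-free module, and $\omega$ has a familiar meaning.

An object $y\in\mathrm{BK}^{G,\mu}_\infty(A)$ has an underlying $G$-torsor $\mathcal E$, with a Frobenius structure defined away from $\varphi(I)$. A *connection on $y$ with values in $M_A$* is an isomorphism between the pullbacks of $\mathcal E$ along
$$(\epsilon,d),\ (\epsilon,0):A\to A^\natural$$
which is the identity modulo $M_A$. It is *horizontal* if it respects the Frobenius structures after inverting $p$. If Frobenius is locally given by $b\in G(A[1/\varphi(I)])$, a horizontal connection is a solution of (1.1) with $\theta=-db\cdot b^{-1}$.

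**Theorem 1.3.5.** *If $L_A\otimes_A\kappa$ is concentrated in degree $0$, then $\mathrm{BT}_\infty^{G,\mu}(\bar A)$ is the groupoid of Breuil–Kisin $G$-bundles of type $\mu$ over $A$ equipped with a horizontal connection with values in $M_A$.*

Neither integrability nor nilpotence is imposed on the connection.

**1.3.6. Examples.** Let $G=GL_h$, and let $A$ be a classical prism as in §1.3.4. After dualizing, $y$ is a finite projective $A$-module $\mathfrak M$ with a map $\varphi^*\mathfrak M\to\mathfrak M$ whose cokernel is projective over $\bar A$. So a $p$-divisible group over $\bar A$ is such an $\mathfrak M$ together with a horizontal connection $\varphi^*\mathfrak M\to\varphi^*\mathfrak M\otimes_AM_A$.

(i) Let $A=W(k)[[u]]$ with $k$ a perfect field, $\varphi(u)=u^p$, and $I$ Eisenstein. Then $\zeta=0$ on $M_A$, so the connection exists and is unique.

(ii) Let $A=\mathbb Z_p[[q-1]]$ with $\varphi(q)=q^p$ and $I=([p]_q)$. Then $M_A=\mathbb Z_p\,dq$ and $\zeta=1$. The extra datum is one matrix over $\mathbb Z_p$ satisfying a linear equation.

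(iii) The theorem applies to the semistable node, i.e., to the completion of $\mathbb Z_p[x,y]$ with $\varphi(x)=x^p$, $\varphi(y)=y^p$ and $I=(p-xy)$. It also applies to every $(p,I)$-completely smooth $\delta$-algebra over a perfect prism.

### 1.4. Some consequences

**Corollary 1.4.1.** *(i) If $\zeta$ is locally nilpotent on each $\pi_i(L_A\otimes_A\kappa)$, then $\beta_A$ is an equivalence.*

*(ii) For any $A$, the functor $\beta_A$ is an equivalence over those $y$ for which $\Phi$ is nilpotent modulo $p$.*

**Corollary 1.4.2.** *Suppose that $A$ is a classical complete Noetherian local ring with perfect residue field $k$. If $\zeta$ is nilpotent on each $\pi_i(L_A\otimes_Ak)$, then $\beta_A$ is an equivalence for all $G,\mu,n$. If $k$ is algebraically closed, the converse holds.*

**Corollary 1.4.3.** *Suppose that $\pi_0(A)/(p,I)$ is $F$-finite and $n<\infty$. Then every object of $\mathrm{BK}_n^{G,\mu}(A)$ comes from $\mathrm{BT}_n^{G,\mu}$ after an étale cover of $\operatorname{Spf}A$.*

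### 1.5. The sheared prismatization of $\mathrm{BT}_n^{G,\mu}$

**1.5.1. Definitions.** Let ${}^sW$ be the sheaf of sheared Witt vectors, and let ${}^s\mathscr R_n=\operatorname{Cone}({}^sW\xrightarrow{p^n}{}^sW)$ be the ring stack of [Dr1]. As test objects we take classical $p$-nilpotent $\mathcal O$-algebras $R$ with $R/pR$ semiperfect. They form a base of the fpqc topology [Dr1, §2.1.4].

A *sheared Cartier–Witt divisor* is a generalized Cartier divisor $I\to{}^sW(R)$ which becomes isomorphic to $(p)$ over $W(R_{\rm red})$; compare the introduction to [BMV] and [Dr1, §1.6.3]. Then $({}^sW(R),I)$ is a prism, see §7.1. The sheared prismatization $X^{\hat\Delta}$ of a formal stack $X$ is the sheafification of
$$R\mapsto\{(I,x)\mid x\in X({}^sW(R)/I)\}.$$
Let $\mathrm{Sht}_n^{G,\mu}$ be the sheafification of
$$R\mapsto\{(I,y)\mid y\in\mathrm{BK}_n^{G,\mu}({}^sW(R),I)\}.$$

**Theorem 1.5.2.** *The functor $\beta$ is an equivalence for every prism $({}^sW(R),I)$ as above. Hence*
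$$(\mathrm{BT}_n^{G,\mu})^{\hat\Delta}\simeq\mathrm{Sht}_n^{G,\mu}.$$

**1.5.3. Remark.** Where $I$ has a generator $\xi$, the right-hand side is the quotient of $G({}^s\mathscr R_n)$ by the group stack
$$G({}^s\mathscr R_n)\times_{G({}^s\mathscr R_n/\xi)}P({}^s\mathscr R_n/\xi),$$
acting by $g\mapsto h\,g\,F(\mu(\xi)^{-1}h\mu(\xi))^{-1}$. Taking $\xi=p$ gives a formula for $\mathrm{BT}_n^{G,\mu}({}^s\mathscr R_1)$. The theorem becomes false if ${}^sW$ is replaced by $W$, see §7.3.

### 1.6. Relation between this paper and earlier work

(i) For $p$-divisible groups, $\beta_A$ is known to be an equivalence for the Breuil–Kisin prisms of complete discrete valuation rings with perfect residue field. This was Breuil's conjecture, proved by Kisin [Ki] for $p>2$ and by Kim, Lau and Liu for $p=2$. The same is known for their higher-dimensional versions [VZ, La] and for perfect prisms (see [ALB] and the references there). Breuil–Kisin $G$-bundles are studied in [It, VW].

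(ii) Classifications with an additional connection are due to de Jong [dJ], Brinon–Trihan [BT], Kim [Kim] and Gao [Ga]. Cais and Lau [CL] treat other Frobenius lifts on regular local rings, using a group action in the cyclotomic case. All these results concern special regular prisms. For smooth crystalline prisms, the observation that horizontal connections are governed by Artin–Schreier equations goes back to Faltings [Fa] and Vasiu [Va].

(iii) The closest work is that of Madapusi and Mondal [MM], on finite flat group schemes. They prove that the Breuil–Kisin functor is an equivalence for connected groups over $p$-torsion-free prisms. They prove the same for all groups over certain semiperfectoid or complete local rings, under nilpotence hypotheses on $\delta$ or $d\varphi/p$. Thus for $GL_h$, important cases of Corollary 1.4.1 and of the sufficiency in Corollary 1.4.2 are theirs. The new point of Theorem 1.3.3 is that it needs no hypothesis, and so describes $\beta_A$ when it is not an equivalence.

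(iv) Arguments with a nilpotent divided Frobenius originate in the work of Zink and were developed by Lau and in [GM]. The cotangent complex with its operator $\zeta$ underlies the "taut" deformation theory of [BMV].

(v) The ring stacks of [Dr1] were introduced in view of [Dr2, Conjecture D.8.4], which describes $\mathrm{BT}_n^{G,\mu}$ itself; for $p$-divisible groups see Hoff–Lau [HL]. We do not use that description. Theorem 1.5.2 describes the prismatization, and its statement involves neither $\tilde V$ nor ${}^s\mathscr R_n^\oplus$.

### 1.7. Organization

In §2 we define $\beta$ and recall what we need from [GM]. In §3 we call a map of prisms *good* if it does not change the fibers of $\beta$, and give formal criteria for this. The only computation is in §4, and it concerns first-order thickenings of $W(\kappa)$.

In §5 we prove that $A\to A^\natural$ is good. By descent, we may assume that $A$ is topologically generated by Teichmüller elements. Killing the topologically nilpotent ones is a good map which does not change $M_A$. The resulting animated ring has $\pi_0=W(\kappa)$, so its adic filtration converges, and only the first graded piece matters. Thus animated prisms are needed in the proof even when $A$ is classical.

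The corollaries are proved in §6 and Theorem 1.5.2 in §7. Appendix A treats square-zero extensions of $\delta$-rings.

## 2. The Breuil–Kisin functor

### 2.1. Breuil–Kisin $G$-bundles

Points of an algebraic stack with values in an $A$-algebra are always taken on the $(p,I)$-adic formal spectrum.

**2.1.1. Filtered torsors.** Let $n<\infty$ and $A_n:=A/p^n$. Let $\mathcal R$ be the formal Rees stack of the $I$-adic filtration on $A_n$. If $I=(\xi)$, it is the quotient of $\operatorname{Spf}A_n[t,u]/(tu-\xi)$ by $\mathbb G_m$. Each of the loci $t\ne0$ and $u\neq0$ is a copy of $\operatorname{Spf}A_n$.

A $G$-torsor on $\mathcal R$ has *type $\mu$* if, étale locally on $A_n$, it is the torsor defined by $\mu$. This can be tested at geometric points of the locus $t=u=0$. Restriction to $t\ne0$ and to $u=0$ identifies the groupoid of such torsors with
$$\mathrm{Fil}_n(A):=BG(A_n)\times_{BG(A_n/I)}BP(A_n/I),$$
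see [GM, §§4–5]. The reason is that, by $1$-boundedness, the open cell of $G$ is $\mathfrak g_1\times P$. On both sides the automorphisms of the standard object lie in this cell, and they form the groupoid $(\mathfrak g_1\otimes I/p^n)\times P(A_n)$.

So a pair $(\mathcal E,\mathrm{Fil})\in\mathrm{Fil}_n(A)$ determines a second torsor $\mathcal E'$ over $A_n$, namely the restriction to $u\ne0$. It is the modification of $\mathcal E$ along $I$ given locally by $\mu(\xi)$.

**2.1.2. Definition.** $\mathrm{BK}_n^{G,\mu}(A)$ is the groupoid of triples $y=(\mathcal E,\mathrm{Fil},\psi)$, where $(\mathcal E,\mathrm{Fil})\in\mathrm{Fil}_n(A)$ and $\psi:\varphi^*\mathcal E'\xrightarrow{\sim}\mathcal E$.

For $n=\infty$ we pass to the limit. Then $\psi$ gives an isomorphism $\varphi^*\mathcal E\to\mathcal E$ away from $\varphi(I)$. In a local trivialization of $(\mathcal E,\mathrm{Fil})$ it has the form
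$$b=g\cdot\varphi(\mu(\xi))^{-1},\qquad g\in G(A).\tag{2.1}$$

**2.1.3. The operator $\Phi$.** Let $A=W(\kappa)$ with $\kappa$ perfect, and take $\xi=p$. For $n=\infty$ define $\Phi:=p\cdot\operatorname{Ad}(b)\circ\varphi$ on the adjoint bundle $\mathfrak g_y$ of $\mathcal E$. By (2.1), $\Phi$ is multiplication by $p^{1-i}$ on $\mathfrak g_i$ followed by $\operatorname{Ad}(g)\circ\varphi$. So it is integral.

For $n<\infty$, every $y$ lifts to level $\infty$, since $G$ and $P$ are smooth and the base is affine. We define $\Phi$ by reduction modulo $p^n$. The local formula shows that the result does not depend on the lift.

### 2.2. Recollections on $\mathrm{BT}_n^{G,\mu}$

**2.2.1. Two theorems of Gardner and Madapusi.**

(i) For $n<\infty$, the functor $\mathrm{BT}_n^{G,\mu}$ on $p$-complete animated $\mathcal O$-algebras is a quasi-compact smooth $p$-adic formal algebraic stack with affine diagonal. The maps $\mathrm{BT}^{G,\mu}_{n+1}\to\mathrm{BT}_n^{G,\mu}$ are smooth and surjective [GM, Theorem D].

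(ii) Let $S\to S_0$ be a square-zero extension of classical $\mathbb F_p$-algebras, with the trivial divided powers. Then lifts of $x\in\mathrm{BT}^{G,\mu}_\infty(S_0)$ to $S$ correspond bijectively to lifts of its Hodge filtration to the value at $S$ of the crystal of $x$. This is a special case of [GM, Theorem G], in the limit over $n$.

**2.2.2. The functor $\beta$.** There is a morphism $\mathcal R\to\bar A^{\mathcal N}\otimes\mathbb Z/p^n$, functorial in the prism; see [Bh, Remark 5.5.19] and [GM, §6]. For semiperfectoid $\bar A$, it is induced by the filtered Frobenius of the initial prism of $\bar A$, followed by the map from that prism to $A$.

Let $\rho$ be the tautological map from $\operatorname{Spf}A$ to the prismatization of $\bar A$. The morphism restricts as follows:

- on $u\ne0$, to $\rho$ followed by the Hodge–Tate embedding;
- on $t\ne0$, to $\rho\circ\varphi$ followed by the de Rham embedding;
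- on $u=0$, to the filtered de Rham point.

Pullback along it defines $\beta_A$. Thus $\mathcal E'$ is the value at $(A,I)$ of the prismatic crystal of $x$, and $\mathrm{Fil}$ is the Hodge filtration of $x$. If $I=(p)$ and $A$ is classical and $p$-torsion-free, then $\mathcal E$ is the value of the usual crystal of $x$ at the divided power thickening $A\to\bar A$.

If $A=W(\kappa)$ with $\kappa$ perfect, the above morphism is an isomorphism. Therefore
$$\beta_{W(\kappa)}\text{ is an equivalence.}\tag{2.2}$$

### 2.3. Formal properties

From now on we write
$$\mathcal X_n(A):=\mathrm{BT}_n^{G,\mu}(\bar A),\qquad\mathcal Y_n(A):=\mathrm{BK}_n^{G,\mu}(A).$$
A *rank one element* of a $\delta$-ring $B$ is a $\delta$-map $\mathbb Z_p[z]\to B$, where $\delta(z)=0$. For such an element the quotients $B/z^m$ are $\delta$-rings.

**Lemma 2.3.1.** *Let $n<\infty$, and let $\mathcal Z$ be $\mathcal X_n$ or $\mathcal Y_n$.*

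*(a) $\mathcal Z$ satisfies descent for $(p,I)$-completely faithfully flat maps.*

*(b) $\mathcal Z(B\times_EE')=\mathcal Z(B)\times_{\mathcal Z(E)}\mathcal Z(E')$ if $\pi_0E'\to\pi_0E$ is surjective with nilpotent kernel.*

*(c) If $B$ maps to a tower $\{B_m\}$ and the connectivity of the fiber of $B\to B_m$ tends to $\infty$, then $\mathcal Z(B)=\lim\mathcal Z(B_m)$.*

*(d) If $z$ is a rank one element which is nilpotent in $\pi_0(B)/(p,I)$, then $\mathcal Z(B)=\lim\mathcal Z(B/z^m)$.*

*(e) If $I$ and $p$ generate ideals of $\pi_0B$ with the same radical, then $\mathcal Z$ commutes with completed filtered colimits of prisms under $B$.*

*Proof.* Both functors are finite limits of functors of the form $B\mapsto Z(B/I)$, $Z(B/p^n)$ or $Z(B/(p^n,I))$. Here $Z$ is a smooth formal algebraic stack with affine diagonal. Such stacks satisfy flat descent, preserve the fiber products in (b), and are nilcomplete. This gives (a)–(c).

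If $z$ is nilpotent in a ring $S$, the pro-ring $\{S/z^m\}$ is isomorphic to $S$. Applying this to the rings $B/(p^r,I^r)$ gives (d).

In (e), both $p$ and $I$ are nilpotent in the three quotients above, so completion has no effect on them. It remains to use that $Z$ is locally of finite presentation. ∎

Passing to the limit, we see that (b) holds for $n=\infty$ as well.

## 3. Good maps of prisms

### 3.1. Definition and first properties

**3.1.1. Definition.** Fix $n$. A map of prisms $A\to B$ is *good* if
$$\mathcal X_n(A)\xrightarrow{\ \sim\ }\mathcal Y_n(A)\times_{\mathcal Y_n(B)}\mathcal X_n(B).$$
For $y\in\mathcal Y_n(A)$ and a prism $B$ under $A$, let $\mathcal F_y(B)$ be the fiber of $\beta_B$ over the image of $y$. Goodness means that $\mathcal F_y(A)\xrightarrow{\sim}\mathcal F_y(B)$ for all $y$.

**Lemma 3.1.2.** *Let $n<\infty$.*

*(i) If $B\to B'$ is good, then $A\to B$ is good if and only if $A\to B'$ is.*

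*(ii) For a tower as in Lemma 2.3.1(c) or (d), if all transition maps are good, then so is the map from $B$ to each term.*

*(iii) For a filtered system $\{B_i\}$ as in Lemma 2.3.1(e), if compatible maps $A\to B_i$ are all good, then so is the map from $A$ to the completed colimit.*

*Proof.* Part (i) is the pasting law for Cartesian squares. Parts (ii) and (iii) follow from Lemma 2.3.1, because limits and filtered colimits of groupoids commute with fiber products. ∎

### 3.2. Square-zero extensions

**3.2.1. The spectrum $C_x(N)$.** Let $B$ be a prism and $N$ a complete $\zeta$-module over $B$ (Appendix A). Let $\mathcal Z$ be $\mathcal X_n$ or $\mathcal Y_n$, and let $z\in\mathcal Z(B)$. By Lemma 2.3.1(b), the fibers of $\mathcal Z(B\oplus N[i])\to\mathcal Z(B)$ over $z$, for $i\ge0$, form a spectrum $T_z\mathcal Z(N)$. It is an exact functor of $N$. For $x\in\mathcal X_n(B)$ with image $y$, put
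$$C_x(N):=\operatorname{Cone}\bigl(T_x\mathcal X_n(N)\to T_y\mathcal Y_n(N)\bigr).$$

**Lemma 3.2.2.** *Let $D'=D\times_{E\oplus N[1]}E$ be a fiber product of prisms, where $E\to E\oplus N[1]$ is the zero section. If $C_x(N)=0$ for all $x\in\mathcal X_n(E)$, then $D'\to D$ is good.*

*Proof.* The hypothesis shows that the projection $E\oplus N[1]\to E$ is good. Hence so is the zero section. By Lemma 2.3.1(b),
$$\mathcal X_n(D')=\mathcal X_n(D)\times_{\mathcal Y_n(E\oplus N[1])}\mathcal Y_n(E)=\mathcal X_n(D)\times_{\mathcal Y_n(D)}\mathcal Y_n(D').\qquad∎$$

## 4. First-order thickenings of a perfect prism

In this section $\kappa$ is a perfect $\mathcal O/p$-algebra and $W:=W(\kappa)$. We identify $\mathcal X_n(W)$ with $\mathcal Y_n(W)$ by (2.2).

### 4.1. The torsion-free case

**4.1.1. The setting.** Let $N$ be a classical $p$-complete $p$-torsion-free $\zeta$-module over $W$. Let $B=W\oplus N$, with any prism structure $J$ lifting $(p)$. Then $J=(\xi)$ with $\xi=(p,m)$, and $\varphi(\xi)=p\cdot(1,\zeta m)$. So $\varphi(J)B=pB$. The ring $\bar B$ is a square-zero extension of $\kappa$ by $N/p$.

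Fix $y_0=(\mathcal E_0,\mathrm{Fil}_0,\psi_0)\in\mathcal Y_\infty(W)$. For $v\in\mathfrak g_{y_0}\otimes N$, let $\exp(v)$ be the corresponding automorphism of $\mathcal E_0\otimes_WB$. Since $\varphi=p\zeta$ on $N$, we have
$$\psi_0\circ\varphi(\exp v)=\exp(\Psi v)\circ\psi_0,\qquad\Psi=\Phi\otimes\zeta.\tag{4.1}$$

A *rigidification* of a lift $y\in\mathcal Y_\infty(B)$ of $y_0$ is an isomorphism $\iota:\mathcal E\to\mathcal E_0\otimes_WB$ which lifts the identity and takes $\psi$ to $\psi_0$ after inverting $p$.

**Lemma 4.1.2.** *The map $(y,\iota)\mapsto\iota(\mathrm{Fil})$ identifies rigidified lifts of $y_0$ with lifts of $\mathrm{Fil}_0$ to a $P$-reduction of $\mathcal E_0\otimes_W\bar B$.*

*Proof.* Since $B$ is $p$-torsion-free, $\psi$ is determined by $\psi_0$. We must check that for every lift $\mathrm{Fil}$, the map $\psi_0$ takes $\varphi^*\mathcal E'$ isomorphically onto $\mathcal E$.

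This is étale local on $\kappa$. So let $\psi_0=g_0\varphi(\mu(p))^{-1}$, and let $\mathrm{Fil}$ be the translate of the standard reduction by some $\exp(v)$. By (4.1),
$$\psi_0\cdot\varphi\bigl(\exp(v)\mu(\xi)\bigr)=\exp(\Psi v)\,g_0\,\varphi(\mu(p))^{-1}\varphi(\mu(\xi)).$$
This lies in $G(B)$ because $\varphi(\xi)/p$ is a unit. ∎

**Proposition 4.1.3.** *Lifts of $y_0$ to $\mathcal X_\infty(B)$ are equivalent, via $\beta$, to rigidified lifts of $y_0$ to $\mathcal Y_\infty(B)$.*

*Proof.* We first construct the rigidification of $\beta(x)$ for a lift $x$. The torsor $\mathcal E$, with its Frobenius structure, is the value of the prismatic $F$-crystal of $x$ at the object
$$(B,\ (p),\ \varphi:\bar B\to B/p)$$
of the absolute prismatic site of $\bar B$. Since $\varphi(N)\subset pN$, the structure map factors as
$$\bar B\to\kappa\xrightarrow{\mathrm{Fr}}\kappa\to B/p.$$
So $W\to B$ is a morphism to this object from $(W,(p),\bar B\to\kappa\xrightarrow{\mathrm{Fr}}\kappa)$. The value of the crystal at the latter is $\mathcal E_0$. This gives $\iota$, functorially in $(N,J)$.

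Suppose that $J=(p)$. The ideal $pW\oplus N\subset B$ has divided powers, which lift the trivial ones on $N/p$. They give a second isomorphism $\mathcal E\simeq\mathcal E_0\otimes_WB$. Both isomorphisms come from isomorphisms between the same two $\operatorname{Spf}B$-points of the prismatization of the $\mathbb F_p$-algebra $\bar B$. Such points are $\mathbb F_p$-algebra maps $\bar B\to W(B)/p$. They have no automorphisms, because $W(B)$ is $p$-torsion-free. So the two isomorphisms agree, and the proposition follows from §2.2.1(ii) and Lemma 4.1.2.

For general $J$, we have an isomorphism of prisms
$$B\times_WB\simeq B\times_W(W\oplus N),$$
where the last factor has the ideal $(p)$. Both groupoids of lifts take these fiber products to products, by Lemmas 2.3.1(b) and 4.1.2. Hence each is a pseudo-torsor under the corresponding groupoid for $J=(p)$, and our functor is equivariant. Its source is nonempty by §2.2.1(i). So it is an equivalence. ∎

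### 4.2. Computing $C_x(N)$

**Proposition 4.2.1.** *Let $n\le\infty$, and let $x\in\mathcal X_n(W)$ have image $y$. For complete $\zeta$-modules $N$ over $W$ there is a functorial isomorphism*
$$C_x(N)\simeq\operatorname{Cone}\bigl(\mathfrak g_y\otimes_WN\xrightarrow{\,1-\Psi\,}\mathfrak g_y\otimes_WN\bigr).$$

*Proof.* **Step 1: $n=\infty$, and $N$ is the $p$-completion of a finite free $W[\zeta]$-module.** Here $1-\Psi$ is injective, and remains so modulo $p$, because $\Psi$ raises the degree in $\zeta$.

The spectrum $T_x\mathcal X_\infty(N)$ is connective by §2.2.1(i). Let $\mathfrak h\subset\mathfrak g_y$ be the submodule of elements preserving $\mathrm{Fil}$ modulo $p$. By the definition of $\mathcal Y_\infty$, the spectrum $T_y\mathcal Y_\infty(N)$ is the cone of a map $\mathfrak h\otimes N\to\mathfrak g_y\otimes N$. So it is connective too, and it suffices to compute the two groupoids of lifts to $W\oplus N$.

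Any lift of $(\mathcal E,\mathrm{Fil})$ is isomorphic to the constant one, whose automorphism group is $\mathfrak h\otimes N$. A lift of $\psi$ then has the form $\exp(v)\psi$. By (4.1), the automorphism $\exp(h)$ changes $v$ to $v+(1-\Psi)h$. Thus
$$T_y\mathcal Y_\infty(N)=(\mathfrak g_y\otimes N)/(1-\Psi)(\mathfrak h\otimes N).$$

By §4.1, we have $T_x\mathcal X_\infty(N)=(\mathfrak g_y\otimes N)/(\mathfrak h\otimes N)$. The class of $w$ gives the lift with filtration $\exp(w)\mathrm{Fil}$ and constant Frobenius. Transporting by $\exp(-w)$, we see that $\beta$ takes it to the class of $-(1-\Psi)w$.

These bijections are functorial in $N$, so they respect addition. Therefore $C_x(N)=\operatorname{Coker}(1-\Psi)$, a $p$-torsion-free abelian group. This identification is also functorial in $(G,\mu,x)$.

**Step 2: $n<\infty$, with the same $N$.** Choose a lift $\tilde x\in\mathcal X_\infty(W)$ of $x$. Let $\Lambda_\bullet$ be the Čech nerve of $\mathbb Z_p\to\mathbb Z/p^n$. Its terms are finite free $\mathbb Z_p$-algebras, and its realization is $\mathbb Z/p^n$. Put $G_i:=\operatorname{Res}_{\Lambda_i/\mathbb Z_p}G$. This group is smooth and affine, and $\mu$ is a $1$-bounded cocharacter of it.

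For a $p$-nilpotent ring $S$, the simplicial groupoid $BG_\bullet(S)=BG(S\otimes\Lambda_\bullet)$ is the Čech nerve of $BG(S)\to BG(S/p^n)$. The type of a torsor is tested on geometric fibers, where $G_i\to G$ has smooth unipotent kernel. So the Čech nerves of $\mathcal X_\infty\to\mathcal X_n$ and $\mathcal Y_\infty\to\mathcal Y_n$ are the functors $\mathcal X_\infty$ and $\mathcal Y_\infty$ for the groups $G_\bullet$.

Formation of tangent spectra preserves fiber products, and the realization of the Čech nerve of a map of spectra is its target. Applying Step 1 to the groups $G_i$, we get
$$C_x(N)=|C_{\tilde x}(N)\otimes\Lambda_\bullet|=C_{\tilde x}(N)/p^n.$$
This is the required isomorphism.

**Step 3: arbitrary $N$.** Let $n<\infty$. The tangent spectra are finite limits of functors $N\mapsto K\otimes_WN$, with $K$ perfect and killed by a power of $p$. So both sides of the proposition, composed with completion, are colimit-preserving functors on connective $W[\zeta]$-modules. Such a functor is determined by its restriction to finite free modules.

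For a fixed $\tilde x$, the isomorphisms of Step 2 are compatible as $n$ varies. The case $n=\infty$ follows by passing to the limit. ∎

### 4.3. The fibers of $\beta$ over a first-order thickening

Let $A$ be a prism, with $\kappa$ and $M_A$ as in §1.3.1. Let $y\in\mathcal Y_n(A)$, and let $x\in\mathcal X_n(W)$ correspond to $\epsilon^*y$. For a map of complete $\zeta$-modules $\eta:M_A\to N$, let $W\oplus_\eta N$ be $W\oplus N$, regarded as a prism under $A$ via $(\epsilon,\eta d)$.

**Lemma 4.3.1.** *There is a point $o(\eta)\in\Omega^\infty C_x(N)$ such that $\mathcal F_y(W\oplus_\eta N)$ is the groupoid of paths from $0$ to $o(\eta)$. This description is functorial in $(N,\eta)$.*

*Proof.* The square expressing $N$ as $0\times_{N[1]}0$ is a square of $\zeta$-modules under $M_A$. So
$$W\oplus_\eta N=W\times_{W\oplus N[1]}W$$
as prisms under $A$. The functor $\mathcal F_y$ preserves this fiber product, and $\mathcal F_y(W)$ is a point.

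The first of the two maps $W\to W\oplus N[1]$ identifies $\mathcal F_y(W\oplus N[1])$ with the fiber over $0$ of
$$\Omega^\infty T_x\mathcal X_n(N[1])\to\Omega^\infty T_{\epsilon^*y}\mathcal Y_n(N[1]).$$
This fiber is $\Omega^\infty C_x(N)$. The first map sends $\mathcal F_y(W)$ to $0$, and the second defines $o(\eta)$. ∎

### 4.4. Extensions with $\zeta=0$

We now pass from $W$ to an arbitrary base.

**Proposition 4.4.1.** *Let $n<\infty$, let $B$ be any prism, and let $x\in\mathcal X_n(B)$. If $N$ is a complete connective $B$-module equipped with $\zeta=0$, then $C_x(N)=0$.*

*Proof.* We have $T_x\mathcal X_n(N)=K\otimes_BN$, where $K$ is the tangent complex of $\mathrm{BT}_n^{G,\mu}$ at $x$. It is perfect over $\bar B$, hence over $B$.

The Frobenius of $B\oplus N$ factors through $B$. So the map $(\mathcal E,\mathrm{Fil})\mapsto\varphi^*\mathcal E'$ is zero on tangent spectra. Therefore the tangent spectrum of $\mathcal Y_n$ is the fiber of the map from that of $\mathrm{Fil}_n$ to that of $BG$. This fiber is $K'\otimes_BN$, where $K'$ is the twist of $\mathfrak g/\operatorname{Lie}P$ by $\mathrm{Fil}$. It is a vector bundle over $B/(p^n,I)$, so it is also perfect over $B$.

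By the Yoneda lemma, the natural transformation $K\otimes_BN\to K'\otimes_BN$ comes from a $B$-linear map $K\to K'$. Thus $C_x(N)=K''\otimes_BN$ for a perfect complex $K''$.

Let $k$ be the perfection of the residue field of a maximal ideal of $\pi_0B$. We have a map of prisms $B\to W(k)$, and
$$B\oplus k[i]=B\times_{W(k)}(W(k)\oplus k[i]).$$
By Lemma 2.3.1(b), $C_x(k)$ can be computed over $W(k)$. There it vanishes by Proposition 4.2.1, since $\Psi=0$. So $K''\otimes_Bk=0$ for all such $k$, and $K''=0$ by Nakayama's lemma. ∎

## 5. Proof of the main theorem

In §§5.1–5.4 we assume that $n<\infty$ and prove that $A\to A^\natural$ is good.

### 5.1. Killing a rank one element

**Lemma 5.1.1.** *Let $z$ be a rank one element of a prism $A$ which is nilpotent in $\pi_0(A)/(p,I)$. Then $A\to A/z$ is good.*

*Proof.* Apply Lemma A.2.1 to
$$\mathbb Z_p[z]/z^{m+1}\to\mathbb Z_p[z]/z^m\to\mathbb Z_p.$$
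The operator $\zeta$ on the kernel of the first map is zero, because $\delta(z^m)=0$. Put $E=A/z$. Base change to $A$ gives
$$A/z^{m+1}=A/z^m\times_{E\oplus E[1]}E,$$
with $\zeta=0$ on $E[1]$. By Proposition 4.4.1 and Lemma 3.2.2, the map $A/z^{m+1}\to A/z^m$ is good. Now use Lemma 3.1.2(ii). ∎

### 5.2. Prisms with perfect $\pi_0$

**Lemma 5.2.1.** *Let $\kappa$ be perfect and $W=W(\kappa)$. Let $B$ be a prism with a $\delta$-map $W\to B$ which is an isomorphism on $\pi_0$, and suppose that $I$ generates $pW$ in $\pi_0B$. Then $B\to B^\natural$ is good.*

*Proof.* The ring $B$ is an augmented $\delta$-$W$-algebra. Resolve it by free augmented $\delta$-$W$-algebras; as rings, these are polynomial algebras. The powers $J^m$ of their augmentation ideals are $\delta$-ideals. Let $B_m$ be the $p$-completed realization of the quotients by $J^m$. Then $B_1=W$ and $B_2=B^\natural$.

Since $\pi_0J=0$, Quillen's convergence theorem [Qu, Theorem 6.12] gives $\pi_i(J^m)=0$ for $i<m$. So Lemma 2.3.1(c) applies to the tower $\{B_m\}$. It remains to show that $B_{m+1}\to B_m$ is good for $m\ge2$.

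By Lemma A.2.1,
$$B_{m+1}=B_m\times_{W\oplus N_m[1]}W,$$
where $N_m$ is the completed realization of $J^m/J^{m+1}=\operatorname{Sym}^m(J/J^2)$. Write $\zeta_m$ for its operator. On each term of the resolution, $\varphi$ acts on $J^m/J^{m+1}$ both as $p\zeta_m$ and as $\operatorname{Sym}^m(p\zeta_1)$. These terms are $p$-torsion-free, so
$$\zeta_m=p^{m-1}\operatorname{Sym}^m(\zeta_1).$$

For $m\ge2$ and any $x\in\mathcal X_n(W)$ with image $y$, it follows that $\Psi$ is nilpotent on the homotopy groups of $\mathfrak g_y\otimes N_m$. So $C_x(N_m)=0$ by Proposition 4.2.1, and Lemma 3.2.2 applies. ∎

### 5.3. Quotients of perfect $\delta$-rings

**Lemma 5.3.1.** *Let $A$ be a prism. Suppose that there is a $\delta$-map $W(S)\to A$, with $S$ perfect, which is surjective onto $\pi_0(A)/(p,I)^2$. Then $A\to A^\natural$ is good.*

*Proof.* The map $S\to\kappa$ is surjective; let $\mathfrak a$ be its kernel. For $e\in\mathfrak a$, the Teichmüller element $[e]$ has rank one and is nilpotent in $\pi_0(A)/(p,I)$. For a finite subset $\Sigma\subset\mathfrak a$ and $r\ge0$, put
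$$A_{\Sigma,r}:=A/\bigl([e^{1/p^r}]\bigr)_{e\in\Sigma}.$$
These prisms form a filtered system. Each map $A\to A_{\Sigma,r}$ is good by Lemma 5.1.1.

We check that Lemma 2.3.1(e) applies to a cofinal part of this system. The map $\pi_0A\to\kappa$ is surjective with kernel in the Jacobson radical, and $I\otimes_A\kappa$ is free. So $I$ has a generator $\xi$. Choose an element $[s]+pv\in W(S)$ congruent to $\xi$ modulo $(p,\xi)^2$. The image of $\xi$ in $W(\kappa)$ is $p$ times a unit. Hence $s\in\mathfrak a$, and $v$ is a unit in $A$. In $\pi_0(A/[s])$ we therefore have $\xi=p\cdot(\text{unit})$. The prisms $A_{\Sigma,r}$ with $s\in\Sigma$ lie under $A/[s]$, as required.

By Lemma 3.1.2(iii), the map from $A$ to the completed colimit $B$ is good. The analogous colimit for $W(S)$ reduces modulo $p$ to
$$S\otimes_{\mathbb F_p[z_e^{1/p^\infty}:\,e\in\mathfrak a]}\mathbb F_p.$$
A derived tensor product of perfect rings is classical [BS1, Lemma 3.16], so this ring is $S/\mathfrak a=\kappa$. Thus
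$$B=(A\otimes_{W(S)}W(\kappa))^\wedge.$$

The composite $W(S)\to A\xrightarrow{\epsilon}W(\kappa)$ is the canonical map. Together with the surjectivity assumption and the equality $\xi=p\cdot(\text{unit})$ in $\pi_0B$, this shows that $W(\kappa)\to\pi_0B$ is split injective and surjective modulo $p$. By completeness it is an isomorphism. So $B\to B^\natural$ is good by Lemma 5.2.1.

Finally, $L_{\kappa/S}=0$. Hence $M_A=M_B$, and $A^\natural=B^\natural$ as prisms under $A$. ∎

### 5.4. Descent

**5.4.1. The cover.** Let $A$ be arbitrary. Choose a free $\delta$-ring $D$ and a $\delta$-map $D\to A$ which is surjective on $\pi_0$. Put $D_\infty:=\operatorname{colim}_\varphi D$. The map $D\to D_\infty$ is faithfully flat [BS2, Lemma 2.11]. Let $A^\bullet$ be the completed Čech conerve of $A\to A\otimes_DD_\infty$.

The $p$-completion of $D_\infty^{\otimes(i+1)}$ is the ring of Witt vectors of a perfect ring. It maps onto $\pi_0(A^i)/(p,I)^2$. So each $A^i\to(A^i)^\natural$ is good by Lemma 5.3.1.

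**5.4.2. Descent on the side of $A^\natural$.** The map $D/p\to D_\infty/p$ is an isomorphism on perfections. So all the $A^i$ have the same ring $\kappa$ as $A$. The cotangent complex takes pushouts to pushouts. Hence $M_{A^\bullet}$ is the Čech conerve of the map of $\zeta$-modules $M_A\to M_{A^0}$.

Let $y\in\mathcal Y_n(A)$, and let $x$ be as in §4.3. Since $C_x$ is exact, $C_x(M_{A^\bullet})$ is the Čech conerve of a map of spectra. Its totalization is therefore $C_x(M_A)$. By Lemma 4.3.1,
$$\mathcal F_y(A^\natural)=\operatorname{Tot}\mathcal F_y((A^\bullet)^\natural).$$
By §5.4.1 and Lemma 2.3.1(a), the right-hand side is $\operatorname{Tot}\mathcal F_y(A^\bullet)=\mathcal F_y(A)$. Thus $A\to A^\natural$ is good.

### 5.5. End of the proofs

**5.5.1. Proof of Theorem 1.3.3.** We have proved (i) for $n<\infty$. The case $n=\infty$ follows by passing to the limit.

By (i) and Lemma 4.3.1, the fiber $\mathcal F_y(A)$ is the groupoid of paths from $0$ to $o(\mathrm{id})$ in $\Omega^\infty C_x(M_A)$. By Proposition 4.2.1, $C_x(M_A)$ is the cone of $1-\Psi$ on the connective complex $\mathfrak g_y\otimes M_A$. So $o(\mathrm{id})$ lifts to a point $\theta$ of that complex. The groupoid of paths is then the fiber of $1-\Psi$ over $\theta$. ∎

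**5.5.2. Proof of Theorem 1.3.5.** The prism $A^\natural$ is of the type considered in §4.1. A horizontal connection on $y$ is by definition a rigidification of its pullback to $A^\natural$. Combine Theorem 1.3.3(i) with Proposition 4.1.3.

To check the local formula of §1.3.4, note that $(\epsilon,d)$ takes $b$ to $\exp(db\cdot b^{-1})\,\epsilon(b)$. By (4.1), $\exp(\omega)$ is a rigidification if and only if $\omega+db\cdot b^{-1}=\Psi\omega$. ∎

## 6. Proofs of the corollaries

For $y\in\mathcal Y_n(A)$, let $C$ be the cone of $1-\Psi$ on $\mathfrak g_y\otimes M_A$. It is $p$-complete. If $C=0$, then $\mathcal F_y(A)$ is a point. By dévissage, $C=0$ as soon as $1-\Psi$ is invertible on
$$K:=(\mathfrak g_y/p\mathfrak g_y)\otimes_\kappa(L_A\otimes_A\kappa).$$

### 6.1. Proof of Corollary 1.4.1

We have $\Psi^j=\Phi^j\otimes\zeta^j$. So under either hypothesis $\Psi$ is locally nilpotent on $\pi_*K$. ∎

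### 6.2. Proof of Corollary 1.4.2

We first show that the cone of $1-\Psi$ on $K$ is the same as on $K\otimes_\kappa k$.

Write $\kappa=\operatorname{colim}R_j$, where each $R_j$ is a copy of $\pi_0(A)/(p,I)$. For large $j$, the pair $(\mathfrak g_y/p\mathfrak g_y,\Phi)$ descends to $R_j$. Tensoring it with $L_A\otimes_AR_j$ gives complexes $K_j$ with operators $\Psi$, and $K=\operatorname{colim}K_j$. The modules $\pi_iK_j$ are finitely generated, because $A$ is a quotient of a power series ring over $W(k)$.

Let $\mathfrak m$ be the maximal ideal of $R_j$. Then
$$K_j\otimes\mathfrak m=\lim_rK_j\otimes\mathfrak m/\mathfrak m^r.$$
Frobenius is zero on $\mathfrak m^r/\mathfrak m^{r+1}$ for $r\geq1$. So $1-\Psi$ is invertible on $K_j\otimes\mathfrak m$, which proves the claim.

If $\zeta$ is nilpotent on each $\pi_i(L_A\otimes_Ak)$, it follows that $C=0$.

Conversely, suppose that $k$ is algebraically closed and $\zeta$ is not nilpotent on $\pi_i(L_A\otimes_Ak)$. Take $G=GL_2$ and $n=1$, and let $y$ come from the group scheme $\mathbb Z/p\times\mu_p$. Then $\Phi$ is not nilpotent over $k$. So $\Psi$ is not nilpotent on the finite-dimensional space $\pi_i(K\otimes k)$, and hence has a nonzero fixed vector there. Thus $\pi_{i+1}C\ne0$. The fiber $\mathcal F_y(A)$ is nonempty, so it is equivalent to $\Omega^{\infty}(C[-1])$. This is not a point. ∎

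### 6.3. Proof of Corollary 1.4.3

By $F$-finiteness, $\pi_0(\mathfrak g_y\otimes M_A)$ is a finitely generated $W_n(\kappa)$-module. On such a module $1-\Psi$ is surjective étale locally on $\kappa$. Indeed, by dévissage and a choice of generators we reduce to a free $\kappa$-module. There the map has the form $v\mapsto v-av^{(p)}$ for a matrix $a$, and is étale and surjective.

So the class of $\theta$ lies in the image of $1-\Psi$ after an étale cover $\kappa\to\kappa'$. This cover corresponds to a completely étale cover of prisms $A\to A'$, and $M_{A'}$ is the completed base change of $M_A$. By Lemma 4.3.1, $\mathcal F_y(W(\kappa)\oplus M_{A'})$ is nonempty. It maps to $\mathcal F_y(A'^\natural)=\mathcal F_y(A')$. ∎

## 7. The ring of sheared Witt vectors

Let $R$ and $I$ be as in §1.5.1, and put $A={}^sW(R)$. In this section, quotients of classical rings by ideals are ordinary ones.

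### 7.1. The prism $(A,I)$

We use the following facts from [Dr1, §§2.2–2.3, 3.1, 3.4–3.5].

- $A$ is a classical derived $p$-complete $\delta$-ring, equal to $W(R)\times_{Q(R)}Q^{\rm perf}(R)$. Here $Q(R)=W(R)/\hat W(R)$ and $Q^{\rm perf}=\lim_FQ$.
- The operator $\tilde V$ on $Q(R)$ is injective with cokernel $R_{\rm red}$, and $F\tilde V=\tilde VF=p$.

Thus $\hat W(R)$ is a $\delta$-ideal of $A$, consisting of nilpotent elements, with quotient $Q^{\rm perf}(R)$.

On $Q^{\rm perf}(R)$ the operator $F$ is bijective, and $\tilde V$ is injective with cokernel contained in $R_{\rm red}$. This cokernel is all of $R_{\rm red}$, because $W^{\rm perf}(R)=W(R^\flat)$ maps onto it [Dr1, Corollary A.2.3]. So $Q^{\rm perf}(R)$ is $p$-torsion-free with reduction $R_{\rm red}$. Therefore
$$(A/\hat W(R))^\wedge_p=W(R_{\rm red}).\tag{7.1}$$

Over $Q^{\rm perf}(R)$, the map $I\to A$ becomes $p$ times a map which is surjective modulo $p$. Since $p$ lies in the Jacobson radical, that map is an isomorphism. So $I$ and $p$ generate ideals of $A$ with the same radical. It follows that $(A,I)$ is a prism, and that Lemma 2.3.1(e) applies to it.

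### 7.2. Proof of Theorem 1.5.2

We may assume that $n<\infty$. By (2.2), it suffices to show that $A\to W(R_{\rm red})$ is good. For a $\delta$-ideal $\mathfrak n\subset\hat W(R)$, put $A_{\mathfrak n}:=(A/\mathfrak n)^\wedge_p$.

Suppose that $\mathfrak n\subset\mathfrak n'$ are two such ideals, and that $\mathfrak n'/\mathfrak n$ has square zero and is killed by $\delta$. Then $A_{\mathfrak n}\to A_{\mathfrak n'}$ is good. This follows from Lemma A.2.1 with $E=D$, Proposition 4.4.1 and Lemma 3.2.2.

Let $\mathfrak a\subset R$ be a nilpotent ideal, and put $\mathfrak b=\mathfrak a^i/\mathfrak a^{i+1}$ for some $i\ge1$. Then
$$\hat W(\mathfrak a^i)/\hat W(\mathfrak a^{i+1})=\hat W(\mathfrak b)=\bigoplus_{j\ge0}V^j[\mathfrak b].$$
This ideal has square zero. For $b\in\mathfrak b$ we have $\delta[b]=0$. The identity $\delta(Vx)=x-p^{p-2}V(x^p)$ gives $\delta(V^j[b])=V^{j-1}[b]$ for $j\geq1$.

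So the partial sums $\bigoplus_{j<l}V^j[\mathfrak b]$ are $\delta$-ideals whose successive quotients are killed by $\delta$. By Lemma 3.1.2(iii), the map $A_{\hat W(\mathfrak a^{i+1})}\to A_{\hat W(\mathfrak a^i)}$ is good. Composing these maps, we see that $A\to A_{\hat W(\mathfrak a)}$ is good.

Finally, $\hat W(R)$ is the filtered union of the ideals $\hat W(\mathfrak a)$. Apply Lemma 3.1.2(iii) once more and use (7.1). ∎

### 7.3. Why shearing is necessary

Let $k$ be algebraically closed and $R=k[e]/(e^2)$. Then $W(R)=W(k)\oplus N$, where $N=\prod_jV^j[ke]$ and $\zeta$ is the shift. The element $\sum_jV^j[e]$ is fixed by $\zeta$. For the $p$-divisible group $x=\mathbb Q_p/\mathbb Z_p\times\mu_{p^\infty}$, Proposition 4.2.1 gives $\pi_1C_x(N)\ne0$. So $\beta$ is not an equivalence for the prism $(W(R),p)$. Passing to ${}^sW$ replaces the product by the direct sum, which removes this fixed vector.

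## Appendix A. Square-zero extensions of $\delta$-rings

### A.1. $\zeta$-modules

**A.1.1. The classical case.** A *$\zeta$-module* over a classical $\delta$-ring $B$ is a $B$-module $N$ with a $\varphi$-linear operator $\zeta$. The trivial square-zero extension $B\oplus N$ is then a $\delta$-ring, with
$$\delta(b,m)=(\delta b,\ \zeta m-b^{p-1}m),\qquad\varphi(b,m)=(\varphi b,\ p\zeta m).$$

The module $\Omega^1_B$ is a $\zeta$-module via
$$\zeta(db)=b^{p-1}db+d\delta(b).$$
By these formulas, $(\mathrm{id},d):B\to B\oplus\Omega^1_B$ is a $\delta$-map. It is universal among $\delta$-sections of extensions $B\oplus N\to B$.

**A.1.2. Animation.** The pairs $(B,N)$ form an algebraic category, and we animate it together with the above functors. A $\zeta$-module over an animated $\delta$-ring is thus a connective module with a $\varphi$-linear operator. Over $W(\kappa)$ it is a connective module over the twisted polynomial ring $W(\kappa)[\zeta]$.

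Free $\delta$-rings are polynomial rings, so the animation of $\Omega^1_B$ is $L_B$. This defines $\zeta$ on $L_B$, and the $\delta$-map $B\to B\oplus L_B$.

### A.2. Square-zero extensions as fiber products

**Lemma A.2.1.** *Let $D'\to D\to E$ be surjections of classical $\delta$-rings. Suppose that $N:=\operatorname{Ker}(D'\to D)$ is killed by $\operatorname{Ker}(D'\to E)$. Then $\zeta:=\delta|_N$ makes $N$ a $\zeta$-module over $E$, and there is a functorial isomorphism of animated $\delta$-rings*
$$D'\simeq D\times_{E\oplus N[1]}E,$$
*where $E\to E\oplus N[1]$ is the zero section.*

*Proof.* We have $N^2=0$. So for $a\in D'$ and $m\in N$,
$$\delta(am)=\varphi(a)\delta(m),\qquad\delta(a+m)=\delta(a)+\delta(m)-a^{p-1}m.$$
This proves the first assertion. It also shows that the $i$-th term of the Čech nerve of $D'\to D$ is the $\delta$-ring $D'\oplus N^{i}$.

This nerve represents $D$. It maps termwise onto the simplicial $\delta$-ring with terms $E\oplus N^{i}$, which represents $E\oplus N[1]$. The preimage of the constant subring $E$ is the constant ring $D'$. Since the map is termwise surjective, this preimage is the homotopy fiber product. ∎
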